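\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{nota}{Notations}

\newcommand{\Rset}{\mathbb{R}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\Eh}{\widehat{E}}
\newcommand{\lh}{\widehat{\lambda}}
\newcommand{\Ec}{\mathcal{E}_{\mathrm{c}}}
\newcommand{\Cc}{C_{\mathrm{c}}}
\newcommand{\Gr}{G^{\mathrm{r}}}
\newcommand{\Gg}{G^{\mathrm{g}}}
\newcommand{\vol}{\mathfrak{m}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\un}{\mathbf{1}}

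\title{Well-posedness of the Fokker-Planck-Kolmogorov equation\\
for general stochastic hybrid systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Fokker-Planck-Kolmogorov (FPK) equation of a General Stochastic Hybrid
System is known to hold, as an identity between measures, when two out of three
regularity assumptions on the unknown law are granted. We show that a single
assumption, regularity either in time or in space, is enough. We then replace it
with conditions on the data. In particular, the mean jump intensity exists for
every initial law with a density, whatever the guard set, the reset kernel and
the degeneracy of the noise. We also determine when the equation characterizes
the law. It does so if jumps from grazing points of the guard have probability
zero, and this condition is necessary when the mean number of jumps is bounded
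uniformly in the starting point. Under an exterior cone condition, any solution
that has a density is the law of the process.

\medskip\noindent
\emph{Keywords:} general stochastic hybrid systems, Fokker-Planck-Kolmogorov
equation, mean jump intensity, forced jumps, degenerate diffusions, uniqueness
\end{abstract}

\section{Introduction}

The forward Kolmogorov equation is the main analytical route to the law $\mu_t$
of a continuous-time Markov process. Two facts are needed before it can be relied
upon: the law must solve the equation, and nothing else must. This paper examines
both for the General Stochastic Hybrid Systems (GSHS) of \citet{BL06}. In these
models a diffusion is interrupted by spontaneous jumps, which occur at a
state-dependent rate, and by forced jumps, which occur when a guard set is hit.

\citet{Bect08} wrote the FPK equation of a GSHS as
\begin{equation}\label{eq:FPK}
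  \mu_t' = L^*\mu_t + r_t(K-I),
\end{equation}
where $L$ generates the diffusion, $K$ is the reset kernel and $r_t$ is the
\emph{mean jump intensity}. His main theorem involves three assumptions: the
existence of $r_t$, that of $\mu_t'$ and that of $L^*\mu_t$, as measures
depending right-continuously on time. It states that any two of them imply the
third, together with~\eqref{eq:FPK}. All three bear on the unknown law, and the
question of deducing them from the data is left open. The extended version
\citep{Bect10} verifies them when a piecewise smooth probability density function
(pdf) is assumed to exist on a piecewise smooth domain. The recent flux
formulations of \citet{KCL26} and \citet{KL26} also start from a pdf that has a
flux through the guard.

More is known in the absence of noise. For nonsingular resets, \citet{GT19}
construct the forward semigroup in $L^1$ and describe its generator. Uniqueness
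of measure solutions is proved by \citet{Gou18}, see also \citet{CEGR17}, for a
Lipschitz flow with a Lipschitz hitting time, a bounded continuous jump rate,
weakly continuous resets and test functions adapted to the flow. In an abstract
setting, \citet{KS01} represent the solutions of forward equations with a
singular term by solutions of a martingale problem, to which the uniqueness
question is thereby transferred. For FPK equations on arbitrary domains without
resets, see \citet{MS13}.

Our contribution is the following. Throughout, the noise may be degenerate, the
jump rate and the reset kernel need not be continuous, and no growth condition is
imposed.
\begin{enumerate}
\item The mean jump intensity exists as soon as $\mu_0$ has a pdf, or $L^*\mu_0$
  is a measure. The guard may be any Borel set (Theorem~\ref{thm:intensity}).
\item Regularity in time and regularity in space are equivalent, and either one
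  alone gives \eqref{eq:FPK} for almost every $t$ (Theorem~\ref{thm:one}). Both
  follow from a condition at the single time $t=0$ (Theorem~\ref{thm:initial}).
\item The law is the only solution if the process never jumps from a grazing
  point of the guard (Theorem~\ref{thm:unique}). Under an exterior cone
  condition, this is the case whenever some solution has a pdf
  (Theorem~\ref{thm:cone}).
\end{enumerate}
The conditions in Theorems~\ref{thm:initial} and~\ref{thm:unique} are also
necessary, for Lipschitz continuity of the law and for uniqueness respectively,
when the mean number of jumps is bounded uniformly in the starting point. This
bound is used only for these converses and to pass from almost every $t$ to
every~$t$.

Section~\ref{sec:GSHS} describes the model and defines grazing points.
Section~\ref{sec:mji} deals with the mean jump intensity, and
Section~\ref{sec:FPK} with the FPK equation. Section~\ref{sec:ex} gives
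applications and counterexamples. The proofs are in the appendices.

\section{General Stochastic Hybrid Systems}\label{sec:GSHS}

\subsection{State space and continuous dynamics}

Let $\Eh$ be the disjoint union of countably many spaces
$\{q\}\times\Rset^{n_q}$, $n_q\ge0$, called modes. The volume measure $\vol$ is
the Lebesgue measure on each mode, or the unit mass if $n_q=0$. The state space
$E$ is a closed subset of $\Eh$, the \emph{guard set} $G$ is a Borel subset
of~$E$, and $E^0=E\setminus G$.

We are given a drift $\f_0$ of class $C^1$ and finitely many vector fields
$\f_l$, $l\ge1$, of class $C^2$, as in \citet{Bect08}. They are defined on $\Eh$;
fields given in a neighbourhood of $E$ are extended with a cutoff function. The
\emph{free diffusion} $Y$ stays in its initial mode and solves
\[
  \dd Y_t=\f_0(Y_t)\,\dd t+\sum_{l\ge1}\f_l(Y_t)\,\dd B^l_t .
\]
If it explodes, it is sent to a cemetery point outside $\Eh$. Its generator is
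$L=\sum_i\f_0^i\partial_i+\frac12\sum_{i,j}a^{ij}\partial_i\partial_j$, with
$a^{ij}=\sum_{l\ge1}\f_l^i\f_l^j$.

\begin{nota}
We write $\mu\varphi=\int\varphi\,\dd\mu$ and
$\mu K=\int\mu(\dd x)K(x,\cdot)$. The measure with density $\lambda$ with respect
to $\mu$ is $\lambda\mu$, the total variation norm is $\|\cdot\|$, the identity
kernel is $I$, and $\Ec$ is the class of relatively compact Borel sets. Radon
measures may be signed and unbounded. The distribution $L^*\mu$ is defined by
$(L^*\mu)\varphi=\mu(L\varphi)$ for $\varphi\in\Cc^2(\Eh)$. Test functions are
thus subject to no boundary condition.
\end{nota}

\subsection{Spontaneous and forced jumps}

Let $\lambda:E^0\to\Rset_+$ be Borel and locally bounded, and let $K$ be a Markov
kernel from $E$ to $E^0$. Set $\lh=\lambda$ on $E^0$ and $\lh=+\infty$ elsewhere.
With $\xi$ a standard exponential variable independent of $Y$, define
\[
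  \Lambda_t=\int_0^t\lh(Y_s)\,\dd s,\qquad
  \zeta=\inf\{t:\Lambda_t>\xi\},\qquad
  D=\inf\{t\ge0:Y_t\notin E^0\}.
\]
Started from $x\in E^0$, the hybrid process $X$ follows $Y$ until
$\tau_1=\zeta\wedge D$. It then jumps from $X_{\tau_1}^-=Y_{\tau_1}$ to a point
with law $K(X^-_{\tau_1},\cdot)$, and starts afresh. The jump is
\emph{spontaneous} if $\zeta<D$ and \emph{forced} otherwise. It is part of the
definition of a GSHS that these rules make sense: for every $x\in E^0$,
$\PP_x$-almost surely, $D>0$, $Y_D\in G$ on $\{\tau_1=D<\infty\}$, and the
successive jump times $\tau_k$ tend to infinity.\footnote{Since $G$ is only
Borel, kernels built from $D$ are universally measurable. This makes no
difference below.}

An initial law $\mu_0$ on $E^0$ is fixed. The symbols $\PP$ and $\EE$ refer to
it, and $\mu_t$ is the law of $X_t$. As in \citet{Bect08}, the number $N_t$ of
jumps in $(0,t]$ is assumed to satisfy $\EE N_t<\infty$ for all $t$. The
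following stronger condition is in force only where it is mentioned:
\begin{equation}\tag{U}\label{eq:U}
  \sup_{x\in E^0}\EE_xN_t<\infty\qquad\text{for all }t\ge0 .
\end{equation}

\subsection{Two kinds of points on the guard}\label{sec:grazing}

Almost surely, $\zeta=0$ if and only if $\Lambda_t=\infty$ for all $t>0$. By
Blumenthal's law, $\PP_x(\zeta=0)\in\{0,1\}$ for the free diffusion started at
any $x\in\Eh$. This probability vanishes on $E^0$.

\begin{defn}
A point $x\in G$ is \emph{regular} if $\PP_x(\zeta=0)=1$, and \emph{grazing}
otherwise. The corresponding Borel subsets of $G$ are denoted by $\Gr$ and~$\Gg$.
\end{defn}

For bounded $\lambda$, regularity means that $Y$ immediately spends a positive
amount of time outside $E^0$. This is regularity in the sense of Kac's potential
theory \citep{Str67}. Since $\Lambda_t<\infty$ for $t<\zeta$ and $E$ is closed, a
free diffusion started in $E$ satisfies, up to explosion,
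\begin{equation}\label{eq:stay}
  Y_t\in E^0\ \text{ for a.e. }t<\zeta,\qquad Y_t\in E\ \text{ for all }t\le\zeta .
\end{equation}

\begin{rem}
The usual barrier test applies. Let $x\in G$, and let $d$ be a $C^2$ function
with $d(x)=0$ and $d\ge0$ on $E$ near $x$. If $Ld(x)<0$, then $x$ is regular.
Indeed, let $\sigma$ be the minimum of $\zeta$, $1$ and the exit time from a
small ball around $x$. Then
$0\le\EE_xd(Y_\sigma)=\EE_x\int_0^\sigma Ld(Y_s)\,\dd s$, which forces
$\sigma=0$. The point is also regular if $\f_l\cdot\nabla d(x)\neq0$ for some
$l\ge1$: replace $d$ with $d-cd^2$, for a large constant $c$.
\end{rem}

\section{Mean jump intensity}\label{sec:mji}

\subsection{Definition}

Let $R$ be the mean jump measure on $(0,\infty)\times E$:
\[
  R(\cdot)=\EE\sum_{k\ge1}\un\{(\tau_k,X^-_{\tau_k})\in\cdot\},\qquad
  R_t=R((0,t]\times\cdot).
\]
Its restriction to $(0,\infty)\times E^0$ is $\dd t\,(\lambda\mu_t)(\dd x)$, and
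It\^o's formula gives
\begin{equation}\label{eq:Dynkin}
  (\mu_t-\mu_0)\varphi=\int_0^t\mu_s(L\varphi)\,\dd s+R_t(K-I)\varphi,
  \qquad\varphi\in\Cc^2(\Eh).
\end{equation}
Following \citet{Bect08}, a \emph{mean jump intensity} is a measurable family
$(r_t)$ of bounded positive measures on $E$ such that $R_t=\int_0^tr_s\,\dd s$.
By disintegration, it exists if and only if the time marginal of $R$ is
absolutely continuous.

\subsection{Existence}

\begin{thm}\label{thm:intensity}
Assume one of the following:
\begin{enumerate}[label=\alph*)]
\item $\mu_0\ll\kappa$, for some positive Radon measure $\kappa$ on $\Eh$ such
  that $L^*\kappa$ is a Radon measure;
\item there is a $\sigma$-finite measure $\kappa$ such that
  $\PP(X_t\in\cdot\,,\,t<\tau_1)\ll\kappa$ for a.e.\ $t$.
\end{enumerate}
Then a mean jump intensity exists, and it has the form
$r_t(\dd x)=j(t,x)\,\mathfrak{s}(\dd x)$ for a bounded measure $\mathfrak s$ that
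does not depend on $t$. In particular, this holds whenever $\mu_0\ll\vol$.
\end{thm}

The proof is in Appendix~\ref{app:intensity}. Condition a) involves neither $G$,
$\lambda$ nor $K$. Condition b) holds for \emph{every} initial law if the free
diffusion has transition densities. On the guard, $\mathfrak s$ and $j$ take the
place of the surface measure and of the outgoing probability current, which need
not exist here.

\section{Generalized FPK equation}\label{sec:FPK}

\subsection{One assumption is enough}

Consider the following conditions:
\begin{enumerate}[label=(\Alph*)]
\item a mean jump intensity exists;
\item there are Radon measures $\mu_t'$ such that, for all $\Gamma\in\Ec$,
  $t\mapsto|\mu_t'|(\Gamma)$ is locally integrable on $\Rset_+$ and
  $\mu_t(\Gamma)=\mu_0(\Gamma)+\int_0^t\mu_s'(\Gamma)\,\dd s$;
\item $L^*\mu_t$ is a Radon measure for a.e.\ $t$, and
  $t\mapsto|L^*\mu_t|(\Gamma)$ is locally integrable on $\Rset_+$ for all
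  $\Gamma\in\Ec$.
\end{enumerate}
The assumptions of \citet[Theorem~4]{Bect08} are stronger; we denote them by
(A$^+$), (B$^+$) and (C$^+$). They require in addition that $r_t$, $\mu'_t$ or
$L^*\mu_t$, respectively, be defined for all $t\ge0$ and right-continuous in $t$.
In them, right-continuity and local integrability are tested against all bounded
measurable functions.

\begin{thm}\label{thm:one}
Conditions \textup{(B)} and \textup{(C)} are equivalent, and they imply
\textup{(A)}. When they hold, \eqref{eq:FPK} is an equality between Radon
measures for a.e.\ $t$, and
\begin{equation}\label{eq:r}
  r_t=\lambda\mu_t+(L^*\mu_t)|_G\qquad\text{for a.e. }t .
\end{equation}
\end{thm}

\begin{cor}\label{cor:rc}
If \eqref{eq:U} holds and $\lambda$ is bounded, then \textup{(B$^+$)} and
\textup{(C$^+$)} are equivalent. They imply \textup{(A$^+$)}, and \eqref{eq:FPK}
for every $t\ge0$.
\end{cor}

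Both are proved in Appendix~\ref{app:one}. No further implication is true: even
(A$^+$) does not imply~(B), as Example~\ref{ex:belt} shows.

\subsection{A criterion on the initial law}

Let $\gamma(h)=\PP(\tau_1\le h,\ X^-_{\tau_1}\in\Gg)$. This function vanishes if
every point of $G$ is regular. By Theorem~\ref{thm:cone} below, it also vanishes
if $\mu_0\ll\vol$ and the guard satisfies an exterior cone condition.

\begin{thm}\label{thm:initial}
If $L^*\mu_0$ and $\lambda\mu_0$ are bounded measures, then for all $t,h\ge0$,
\begin{equation}\label{eq:lip}
  \|\mu_{t+h}-\mu_t\|\le
  2h\bigl(\|(L^*\mu_0)^+\|+\|\lambda\mu_0\|\bigr)+2\gamma(h).
\end{equation}
Consider moreover the following statements:
\begin{enumerate}[label=\alph*)]
\item $L^*\mu_0$ and $\lambda\mu_0$ are bounded measures, and $\gamma(h)=O(h)$ as
  $h\to0$;
\item $t\mapsto\mu_t$ is Lipschitz continuous in total variation;
\item \textup{(A)}, \textup{(B)} and \textup{(C)} hold, and $r_t$, $\mu_t'$ can
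  be chosen so that \eqref{eq:FPK} holds for every $t\ge0$, with $\|r_t\|$,
  $\|\mu'_t\|$ and $\|L^*\mu_t\|$ bounded on bounded intervals.
\end{enumerate}
Then c) implies a), a) implies b), and b) implies \textup{(A)}, \textup{(B)} and
\textup{(C)}. Under~\eqref{eq:U}, the three statements are equivalent.
\end{thm}

See Appendix~\ref{app:initial} for the proof. Statement c) makes $(\mu_t)$ a
solution in the weak sense of \citet{Bect08}. The factor $2$ in front of $h$ in
\eqref{eq:lip} cannot be lowered, as a two-state Markov chain shows.

\subsection{A necessary and sufficient condition for uniqueness}

In \eqref{eq:FPK}, the intensity of forced jumps is an unknown. The constraint
that goes with it is that no mass stays on the guard. We study uniqueness in a
class that requires no regularity at all.

\begin{defn}\label{def:sol}
A \emph{measure solution} of the FPK equation consists of a measurable family
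$(\nu_t)_{t\ge0}$ of positive measures on $E$ with $\nu_t(E)\le1$, and of a
positive measure $\rho$ on $(0,\infty)\times E$ with
$\rho_t=\rho((0,t]\times\cdot)$ bounded for each $t$, such that
\begin{enumerate}[label=\alph*)]
\item $\nu_t(G)=0$ for a.e.\ $t$, and $\rho=\dd t\,(\lambda\nu_t)(\dd x)$ on
  $(0,\infty)\times E^0$;
\item $(\nu_t-\mu_0)\varphi=\int_0^t\nu_s(L\varphi)\,\dd s+\rho_t(K-I)\varphi$
  for all $t\ge0$ and $\varphi\in\Cc^2(\Eh)$.
\end{enumerate}
\end{defn}

The pair $((\mu_t),R)$ is always a measure solution. Note also that $(\nu_t)$
determines $\rho$. Indeed, the difference $\delta_t$ of two candidates for
$\rho_t$ is carried by $G$ and equals $\delta_tK$, which is carried by $E^0$.

\begin{thm}\label{thm:unique}
If $X$ almost surely makes no jump from a grazing point, that is, if
\begin{equation}\label{eq:NG}
  R((0,\infty)\times\Gg)=0,
\end{equation}
then $((\mu_t),R)$ is the only measure solution. Conversely, if \eqref{eq:U}
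holds and \eqref{eq:NG} fails, there are infinitely many measure solutions made
of probability measures.
\end{thm}

The proof is in Appendix~\ref{app:unique}. In particular, if all the points of
$G$ are regular, uniqueness holds whatever the initial law and the reset kernel.

\subsection{Solutions that have a pdf}

We say that the \emph{exterior cone condition} holds if, for every $x\in G$,
there is a nonempty open cone with vertex $x$ that does not meet $E$ in some
neighbourhood of $x$. No uniformity in $x$ is required. The condition holds when
$G\subset\partial E$ and $E$ has a Lipschitz boundary.

\begin{thm}\label{thm:cone}
Assume the exterior cone condition.
\begin{enumerate}[label=\alph*)]
\item For $\vol$-almost every $x\in E^0$,
  $\PP_x(\tau_1<\infty,\ X^-_{\tau_1}\in\Gg)=0$.
\item If a measure solution satisfies $\nu_t\ll\vol$ for a.e.\ $t$, then
  \eqref{eq:NG} holds. This solution is therefore the law of the process, and
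  there is no other measure solution.
\end{enumerate}
\end{thm}

The proof is in Appendix~\ref{app:cone}. By part b), a pdf found by solving the
equation is the right one, with no need for ellipticity or transversality.
Part~a) is related to results for smooth domains: see \citet{Bar70} on tangential
characteristics of first order equations, and \citet{SV72} on the exit times of a
degenerate diffusion from a domain and from its closure.

\section{Examples}\label{sec:ex}

\subsection{Models for which the equation is well posed}

\begin{exmp}
In the multidimensional thermostat of \citet{Bect08}, $E$ consists of two
half-spaces, $G=\partial E$ and $\lambda=0$. Whatever the vector fields, the mean
jump intensity exists for every initial pdf. If this pdf is $C^2$ with compact
support in $E^0$, then (A), (B) and (C) hold, by Theorems~\ref{thm:initial}
and~\ref{thm:cone}.a. Suppose now that, at each point of $G$, some noise field is
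transverse to $G$ or the drift points strictly outward. Then $G=\Gr$ by the
barrier test, and uniqueness holds for every initial law.
\end{exmp}

\begin{exmp}
Assume the exterior cone condition, and suppose that $Y_t$ has a pdf for every
starting point and every $t>0$. An instance is the randomly forced particle
$\dd z=v\,\dd t$, $\dd v=\dd B$ in $\{z\ge0\}$, with $G=\{z=0,\,v\le0\}$. Then
$\mu_t\ll\vol$ for a.e.\ $t$, by \eqref{eq:series} below. For every $\mu_0$,
$\lambda$ and $K$ such that $\EE N_t<\infty$, the mean jump intensity therefore
exists and the law is the only measure solution.
\end{exmp}

\subsection{Counterexamples}

In the three examples below, $\lambda=0$ and \eqref{eq:U} holds.

\begin{exmp}\label{ex:belt}
Take $E=[0,1]$, $G=\{1\}$, unit drift, no noise, and a reset to~$0$.
\citet{Bect08} observed that there is no mean jump intensity if
$\mu_0=\delta_0$, so that Theorem~\ref{thm:intensity} needs some hypothesis. If
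$\mu_0$ has a pdf $p$, extended periodically, then $\mu_t$ has the pdf
$p(\cdot-t)$ and $r_t=p(-t)\,\delta_1$. Hence $t\mapsto r_t(E)$ is in general no
better than locally integrable. If $p$ is continuous with unbounded variation,
then (A$^+$) holds, but $L^*\mu_t$ is not a measure for any $t$.
\end{exmp}

\begin{exmp}
Take $E=\{z\in\Rset^2:|z|\ge1\}$, $G=\partial E$, the drift $(1,0)$, no noise,
and a reset to $(-2,1)$. All the jumps after the first one start from the grazing
point $(0,1)$. Uniqueness thus fails as soon as $\PP(\tau_1<\infty)>0$, although
the boundary is smooth and $\mu_0$ may have a smooth pdf. In
Theorem~\ref{thm:cone}.b, a pdf at time $0$ alone would not be enough.
\end{exmp}

\begin{exmp}
Take a Brownian motion on $E=\Rset$, with $G=\{0\}$, a reset to $1$ and a
Gaussian initial law. The free heat flow, with $\rho=0$, is a measure solution
that has a smooth pdf. It is not the law of $X$, since $R\ne0$. So the cone
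condition cannot be dropped from Theorem~\ref{thm:cone}. Moreover, $L^*\mu_0$ is
bounded while $\gamma(h)$ is of order $\sqrt h$. So the condition on $\gamma$
cannot be dropped from Theorem~\ref{thm:initial}.
\end{exmp}

\appendix

\section{Comparison lemmas}\label{app:lemmas}

\subsection{Preliminaries}

We use two classical facts about the solution $Y^x$, started at $x$, of a
stochastic differential equation with compactly supported coefficients; see
\citet[Chapter~5]{Fri75} and \citet[Chapter~2]{Kry80}.
\begin{enumerate}[label=(S\arabic*)]
\item For $C^1$ coefficients, $Y_t^x$ has a version that is continuous in
  $(t,x)$. For all $x$ and $z$,
  $\varepsilon^{-1}(Y^{x+\varepsilon z}-Y^x)\to Jz$ in probability, uniformly on
  bounded intervals. The matrix $J_t$ solves the linearized equation and is
  almost surely invertible for all $t$.
\item For $C^2$ coefficients and $g\in\Cc^\infty$, the function
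  $x\mapsto\EE g(Y_t^x)$ is $C^2$, with first and second derivatives bounded by
  $c_1e^{k_0t}$ and $c_2e^{k_0t}$. The constants $k_0$ and $c_1$ depend on the
  coefficients only through a bound on their first derivatives, and $k_0$ does
  not depend on $g$. (Second derivatives of the coefficients enter the
  variational equations only as forcing terms.)
\end{enumerate}

We work on the space-time $S=\Rset\times\Eh$, with $\A=\partial_t+L$. Started
from $y=(s,x)$, the space-time diffusion is $\bar Y_t=(s+t,Y_t)$. A pair
$(\nu,\eta)$ of Radon measures on $S$ is \emph{balanced} if $\nu\ge0$ and
\[
  \nu(\A\varphi)+\eta\varphi=0\qquad\text{for all }\varphi\in\Cc^2(S).
\]
A measure on $S$ is \emph{admissible} if it is carried by $\Rset_+\times E$ and
bounded on each $[0,T]\times E$. For $y\in\Rset\times E^0$, set
\[
  Ug(y)=\EE_y\int_0^{\tau_1}g(\bar Y_t)\,\dd t,\qquad
  \Pi g(y)=\EE_y\bigl[g(\bar Y_{\tau_1});\,\tau_1<\infty\bigr].
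\]
Let $\alpha\ge0$ be admissible and carried by $\Rset_+\times E^0$. Dynkin's
formula and the definition of $\zeta$ give
\begin{equation}\label{eq:onestep}
  (\alpha U,\ \alpha-\alpha\Pi)\text{ is balanced},\qquad
  \alpha\Pi=\lambda\,(\alpha U)\ \text{ on }\Rset\times E^0 .
\end{equation}
By the Markov property,
$U\Pi g(y)=\EE_y[\tau_1\,g(\bar Y_{\tau_1});\,\tau_1<\infty]$. Since $\tau_1>0$,
it follows that
\begin{equation}\label{eq:ac}
  \alpha\Pi\ll\alpha U\Pi .
\end{equation}
Finally, let $K$ act on the space variable, and put
$\alpha_0=\delta_0\otimes\mu_0$ and $\alpha_{k+1}=\alpha_k\Pi K$. Then
\begin{equation}\label{eq:series}
  \mu:=\dd t\,\mu_t(\dd x)=\sum_{k\ge0}\alpha_kU,\qquad
  R=\sum_{k\ge0}\alpha_k\Pi .
\end{equation}

For an open set $O\subset S$, let $T_O=\inf\{t\ge0:\bar Y_t\notin O\}$. For a
bounded Borel function $V\ge0$, let
\[
  U^{O,V}g(y)=\EE_y\int_0^{T_O}e^{-\int_0^tV(\bar Y_s)\dd s}\,g(\bar Y_t)\,\dd t .
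\]

\subsection{Positive solutions dominate potentials}

The first lemma is a form of the classical minimality of the killed diffusion,
and is proved by duality. A time change provides smooth test functions, although
$L$ is degenerate and $O$ is arbitrary.

\begin{lem}\label{lem:min}
If $(\nu,\eta)$ is balanced and $O$ is relatively compact, then
$(\eta+V\nu)\,U^{O,V}\le\nu$. If $\nu$ and $\eta$ are admissible, this holds for
every open set $O$.
\end{lem}

\begin{proof}
The second statement follows from the first by exhaustion of $O$ and dominated
convergence. So let $O$ be relatively compact, and choose
$\chi\in\Cc^\infty(S)$, $\chi\ge0$, with $\{\chi>0\}=O$.

\emph{Step 1: time change.} Let $Z$ be the diffusion on $S$ with drift
$\chi^2\cdot(1,\f_0)$ and noise fields $\chi\cdot(0,\f_l)$. Its generator is
$\chi^2\A$, and the points outside $O$ are at rest. The process $\chi(Z)$ solves
a linear equation with bounded coefficients, so $Z$ never leaves $O$ if it starts
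there. The clock $\int_0^t\chi^2(Z_s)\,\dd s$ is the increment of the time
coordinate, hence is bounded. Therefore $Z_t$ converges as $t\to\infty$, and its
limit is a zero of $\chi$. Read with this clock, $Z$ is thus the process $\bar Y$
run until $T_O$. With $v=\chi^2V$, we get
\begin{equation}\label{eq:tc}
  U^{O,V}g=W_v(\chi^2g),\qquad\text{where}\quad
  W_vg(y)=\EE_y\int_0^\infty e^{-\int_0^tv(Z_s)\dd s}g(Z_t)\,\dd t .
\end{equation}

\emph{Step 2: duality.} Let $\tilde\nu=\chi^{-2}\nu|_O$, a Radon measure on $O$.
Choose smooth fields $\f_0^\varepsilon$ that converge to $\f_0$ locally in $C^1$,
and define $\A^\varepsilon$ and $W^\varepsilon$ accordingly. Fix a constant
$k>\max(k_0,\sup v)$, with $k_0$ as in (S2), uniformly in $\varepsilon$. Let
$0\le g\in\Cc^\infty(O)$ and $u_\varepsilon=W_k^\varepsilon g$. This function is
nonnegative, is of class $C^2$ and vanishes outside $O$. Its gradient is bounded
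uniformly in $\varepsilon$.

On $O$ we have $\A^\varepsilon u_\varepsilon=\chi^{-2}(ku_\varepsilon-g)$.
Outside $O$ we have $\A^\varepsilon u_\varepsilon\ge0$, because $u_\varepsilon$
attains its minimum there. Taking $u_\varepsilon$ as a test function gives
\[
  0=\nu(\A u_\varepsilon)+\eta u_\varepsilon
  \ge k\,\tilde\nu u_\varepsilon-\tilde\nu g+\eta u_\varepsilon-o(1).
\]
By stability of stochastic differential equations, $u_\varepsilon\to W_kg$
pointwise and boundedly. Fatou's lemma yields the inequality
$\tilde\nu\ge(k\tilde\nu+\eta)W_k$ between Radon measures on $O$.

\emph{Step 3: iteration.} Let $\theta=(\eta+V\nu)|_O=\eta|_O+v\tilde\nu$, a
bounded measure, and let $M$ be the positive kernel $Mg=(k-v)W_kg$. Step 2 reads
$\tilde\nu+\theta^-W_k\ge\theta^+W_k+\tilde\nu M$. By induction,
\[
  \tilde\nu+\theta^-\sum_{i<n}W_kM^i\ \ge\
  \theta^+\sum_{i<n}W_kM^i+\tilde\nu M^n .
\]
Expanding $\exp\int_0^t(k-v)(Z_s)\,\dd s$ in a power series shows that
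$\sum_{i\ge0}W_kM^i=W_v$. Hence $\tilde\nu+\theta^-W_v\ge\theta^+W_v$. Integrate
$\chi^2g$, for a bounded $g\ge0$, and use~\eqref{eq:tc}. All the terms are finite
because $T_O$ is bounded, and the lemma follows.
\end{proof}

\subsection{Regular points cannot act as sources}

The next lemma is similar in spirit to the inverse maximum principle of
\citet{DP04}.

\begin{lem}\label{lem:sign}
If $(\nu,\eta)$ is balanced and $\lh$ is locally $\nu$-integrable, then
$\eta\le0$ on $\Rset\times\Gr$.
\end{lem}

\begin{proof}
Let $F\subset\Rset\times\Gr$ be compact, and let $O\supset F$ be open and
relatively compact. Put $V_n=\lh\wedge n$, and define $\zeta_n$ like $\zeta$,
with $V_n$ in place of $\lh$. For a constant $k>0$, let
\[
  u(y)=\EE_y\bigl[e^{-k\zeta_n};\,\zeta_n<T_O\bigr]=U^{O,k+V_n}V_n(y)\in[0,1].
\]
The resolvent identity gives $u=U^{O,k}g$, with $g=\un_OV_n(1-u)\ge0$. By
Lemma~\ref{lem:min},
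\[
  \eta u\le(\eta+k\nu)u\le\nu g\le\int_O\lh\,\dd\nu .
\]
As $n\to\infty$, $u$ increases to $\EE_y[e^{-k\zeta};\,\zeta<T_O]$. As
$k\to\infty$, this tends to $w(y)=\un_O(y)\,\PP_y(\zeta=0)$. Hence
$\eta w\le\int_O\lh\,\dd\nu$. Since $w=1$ on $F$,
\[
  \eta(F)\le|\eta|(O\setminus F)+\int_O\lh\,\dd\nu .
\]
Now $\nu(F)=0$, because $\lh=\infty$ on $F$. Letting $O$ decrease to $F$ gives
$\eta(F)\le0$, and inner regularity concludes the proof.
\end{proof}

\subsection{Comparison up to the first jump}

\begin{lem}\label{lem:comp}
Let $\nu$, $\alpha$, $\beta$ be positive admissible measures such that
$(\nu,\alpha-\beta)$ is balanced, $\nu$ is carried by $\Rset_+\times E^0$, and
$\beta=\lambda\nu$ on that set. Let $0\le\alpha'\le\alpha$, with $\alpha'$
carried by $\Rset_+\times E^0$. Then
\[
  \alpha'U\le\nu,\qquad\text{and}\qquad
  \alpha'\Pi\le\beta\ \text{ outside }\Rset\times\Gg .
\]
\end{lem}

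\begin{proof}
Let $0\le g\le1$ vanish after time $T$. Let $F\subset[0,T]\times G$ be compact,
$O=S\setminus F$ and $V=(\lambda\wedge n)\un_{E^0}$. On $\Rset_+\times E^0$ we
have $U^{O,V}g\ge Ug$, since $T_O\ge D$ and $V\le\lambda$. At nonnegative times,
$U^{O,V}g$ is at most $T$, and it vanishes on $F$ and after time $T$. As
$\beta-V\nu\ge0$, Lemma~\ref{lem:min} gives
\[
  \nu g\ge\alpha'Ug-T\Bigl(\beta\bigl(([0,T]\times G)\setminus F\bigr)
  +\int_{[0,T]\times E^0}(\lambda-n)^+\,\dd\nu\Bigr).
\]
The bracket can be made arbitrarily small by the choice of $F$ and $n$. This
proves the first inequality.

The measure $\nu-\alpha'U$ is therefore positive. By \eqref{eq:onestep}, it forms
a balanced pair with $(\alpha-\alpha')+\alpha'\Pi-\beta$. Lemma~\ref{lem:sign}
gives $\alpha'\Pi\le\beta$ on $\Rset\times\Gr$. On $\Rset\times E^0$, we have
$\alpha'\Pi=\lambda(\alpha'U)\le\lambda\nu=\beta$.
\end{proof}

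\section{Proof of Theorem~\ref{thm:intensity}}\label{app:intensity}

Call a positive measure on $S$ \emph{dominated} if it is absolutely continuous
with respect to $\dd t\otimes\kappa$, for some countable sum $\kappa$ of bounded
positive measures on $\Eh$. Such a $\kappa$ can always be replaced with an
equivalent bounded measure. Countable sums of dominated measures are dominated.
We have to show that $R$ is dominated.

Let $M$ be one of the kernels $\Pi$, $K$ and $U^{S,0}$. It commutes with time
translations. By Fubini's theorem and the translation invariance of $\dd t$,
\[
  (\dd t\otimes\kappa)M=\dd t\otimes\kappa',\qquad
  \kappa'=\int\kappa(\dd x)\,M\bigl((0,x),\Rset\times\cdot\bigr).
\]
So $M$ maps dominated measures to dominated measures.

Assume b), which says that $\alpha_0U$ is dominated. By \eqref{eq:ac}, so is
$\alpha_0\Pi$. Hence so is $R=\sum_k\alpha_0\Pi(K\Pi)^k$.

Assume a), and let $\psi=L^*\kappa$. With $\dd t$ restricted to $\Rset_+$, the
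pair $(\dd t\otimes\kappa,\ \delta_0\otimes\kappa-\dd t\otimes\psi)$ is balanced.
Let $O_n$ be relatively compact open sets that increase to $S$. By
Lemma~\ref{lem:min},
\[
  (\delta_0\otimes\kappa)U^{O_n,0}\le
  \dd t\otimes\kappa+(\dd t\otimes\psi^+)U^{S,0},
\]
and the right-hand side is dominated. Letting $n\to\infty$, we see that
$(\delta_0\otimes\kappa)U^{S,0}$ is dominated. Since $\mu_0\ll\kappa$ and
$U\le U^{S,0}$, so is $\alpha_0U$, and we are back in the previous case.

Finally, $L^*\vol$ has the continuous density
$\frac12\sum_{i,j}\partial_i\partial_ja^{ij}-\operatorname{div}\f_0$. So a) holds
with $\kappa=\vol$ whenever $\mu_0\ll\vol$.\qed

\section{Proofs of Theorem~\ref{thm:one} and Corollary~\ref{cor:rc}}
\label{app:one}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Assume (B), and let $(t_n)$ enumerate the nonnegative rationals. Since
$t\mapsto\mu_t(\Gamma)$ is continuous for $\Gamma\in\Ec$, every $\mu_t$ is
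absolutely continuous with respect to $\sum_n2^{-n}\mu_{t_n}$.
Theorem~\ref{thm:intensity}.b gives (A). Take a countable family of test
functions that approximates every element of $\Cc^2(\Eh)$ in $C^2$ norm, with
supports in a common compact set. Differentiating \eqref{eq:Dynkin} for this
family, we obtain $L^*\mu_t=\mu_t'-r_t(K-I)$ for a.e.\ $t$. This is
\eqref{eq:FPK}. It implies (C), because
$\int_0^t\|r_s\|\,\dd s=\EE N_t<\infty$.

Assume (C). Then \eqref{eq:Dynkin} is an equality between Radon measures:
\begin{equation}\label{eq:meas}
  \mu_t-\mu_0=\int_0^tL^*\mu_s\,\dd s+R_tK-R_t .
\end{equation}
We restrict it to the guard. This step is taken from \citet{Bect08}, where it is
carried out under (B$^+$) and (C$^+$) together. The measures $\mu_t$, $\mu_0$ and
$R_tK$ vanish on $G$, so that $R_t|_G=\int_0^t(L^*\mu_s)|_G\,\dd s$. Since also
$R_t|_{E^0}=\int_0^t\lambda\mu_s\,\dd s$, the time marginal of $R$ is absolutely
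continuous. This gives (A) and \eqref{eq:r}. Now \eqref{eq:meas} gives (B), with
$\mu_t'=L^*\mu_t+r_t(K-I)$.
\end{proof}

Let $n_t(x,\cdot)$ be the measure $R_t$ for the process started at $x$. Under
\eqref{eq:U} this is a bounded kernel, and the Markov property at time $h$ gives
\begin{equation}\label{eq:shift}
  R_{t+h}-R_t=R_h+(\mu_h-\mu_0)\,n_t .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:rc}]
By \citet[Theorem~4]{Bect08}, under (A$^+$) the conditions (B$^+$) and (C$^+$)
are equivalent, and they give \eqref{eq:FPK} for all $t$. It is thus enough to
derive (A$^+$) from each of them. In both cases Theorem~\ref{thm:one} applies.

Assume (B$^+$). Then $h^{-1}(\mu_h-\mu_0)\varphi\to\mu_0'\varphi$ as
$h\downarrow0$, for all bounded measurable $\varphi$. For a Borel set $\Gamma$,
the absolutely continuous function $t\mapsto R_t(\Gamma)$ is differentiable at
some point. By \eqref{eq:shift}, it has a right derivative $r_0(\Gamma)$ at $0$,
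and then the right derivative $r_t(\Gamma)=r_0(\Gamma)+(\mu_0'n_t)(\Gamma)$ at
every $t$. By the Vitali-Hahn-Saks theorem, $r_0$ is a bounded measure. The
family $(r_t)$ is a mean jump intensity, and it is right-continuous by dominated
convergence.

Assume (C$^+$). By (B), $t\mapsto\mu_t$ is continuous in total variation on
compact sets, hence on $E$, since all the $\mu_t$ have mass one. As $\lambda$ is
bounded, the right-hand side of \eqref{eq:r} is right-continuous. Being positive
for a.e.\ $t$, it is positive for all $t$. This proves (A$^+$).
\end{proof}

\section{Proof of Theorem~\ref{thm:initial}}\label{app:initial}

\emph{The estimate.} We compare the process with the constant family
$t\mapsto\mu_0$. Let $\psi=L^*\mu_0$, which is carried by $E$. With $\dd t$
restricted to $\Rset_+$, put $\vartheta=\dd t\otimes\psi^+|_{E^0}$ and
\begin{align*}
  \nu&=\dd t\otimes\mu_0+\vartheta U,\\
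  \alpha&=\alpha_0+\dd t\otimes(\psi^-+\lambda\mu_0),\\
  \beta&=\dd t\otimes(\psi^+|_G+\lambda\mu_0)+\vartheta\Pi .
\end{align*}
The pair $(\dd t\otimes\mu_0,\ \alpha_0-\dd t\otimes\psi)$ is balanced. Together
with \eqref{eq:onestep}, this shows that Lemma~\ref{lem:comp} applies. We take
$\alpha'=\alpha_0$.

Write $\vartheta U=\dd t\,\theta_t(\dd x)$, where
$\theta_t=\int_0^t\int_{E^0}\psi^+(\dd x)\,\PP_x(X_s\in\cdot\,,\,s<\tau_1)\,\dd s$.
Then
\[
  \|\theta_h\|+\vartheta\Pi([0,h]\times E)=h\,\psi^+(E^0).
\]
The two conclusions of the lemma give, for a.e.\ $h$,
\[
  \PP(X_h\in\cdot\,,\,h<\tau_1)\le\mu_0+\theta_h,\qquad
  \PP(\tau_1\le h)\le\beta([0,h]\times E)+\gamma(h).
\]
Therefore
\[
  \|(\mu_h-\mu_0)^+\|\le\|\theta_h\|+\PP(\tau_1\le h)
  \le h\bigl(\|\psi^+\|+\|\lambda\mu_0\|\bigr)+\gamma(h).
\]
The left-hand side equals $\frac12\|\mu_h-\mu_0\|$. The bound extends to all $h$,
because $\gamma$ is right-continuous and $h\mapsto\mu_h$ is weakly
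right-continuous. Finally, $\|\mu_{t+h}-\mu_t\|\le\|\mu_h-\mu_0\|$ by the Markov
property. This proves \eqref{eq:lip}, and that a) implies b).

\medskip
\emph{Consequences of b).} Let $c$ be the Lipschitz constant. For a.e.\ $t$, the
function $t\mapsto\mu_t\varphi$ is differentiable for all $\varphi$ in a
countable dense subset of $C_0(E)$, hence for all $\varphi\in C_0(E)$. By the
Riesz theorem, the derivative is given by a measure $\mu_t'$ with
$\|\mu_t'\|\le c$. The identity $\mu_t-\mu_0=\int_0^t\mu'_s\,\dd s$ holds on
$C_0(E)$, hence between measures. This is (B), and Theorem~\ref{thm:one} gives
(A) and~(C).

Assume \eqref{eq:U} in addition. Applying \eqref{eq:shift} at a point where
$t\mapsto R_t(E)$ is differentiable shows that $R_h(E)=O(h)$. Applying it again
shows that $\|r_t\|\le c'+c\sup_x\EE_xN_t$ for a.e.\ $t$, with a constant $c'$.
By \eqref{eq:FPK}, for each $T$ there is a constant $c_T$ such that
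$|\mu_t(L\varphi)|\le c_T\sup|\varphi|$ for a.e.\ $t\le T$. By continuity, this
holds for all $t\le T$. On the null set of times at which \eqref{eq:FPK} or one
of the above bounds fails, set $r_t=0$ and $\mu_t'=L^*\mu_t$. This proves c).

\medskip
\emph{c) implies a).} The measure $L^*\mu_0$ is bounded, and
$\gamma(h)\le R_h(E)=O(h)$. Moreover $\mu_t(\lambda\wedge n)\le\|r_t\|$ for
a.e.\ $t$, and $\|\mu_t-\mu_0\|\to0$ as $t\to0$. Letting $t\to0$ and then
$n\to\infty$ shows that $\lambda\mu_0$ is bounded.\qed

\section{Proof of Theorem~\ref{thm:unique}}\label{app:unique}

\emph{Sufficiency.} Let $((\nu_t),\rho)$ be a measure solution. Put
$\nu=\dd t\,\nu_t(\dd x)$ and $\alpha=\alpha_0+\rho K$. The pair
$(\nu,\alpha-\rho)$ is balanced. For test functions of product form this follows
from Definition~\ref{def:sol}.b by an integration by parts in time, and the
general case follows by density. So Lemma~\ref{lem:comp} applies, with
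$\beta=\rho$.

We claim that $\alpha\ge\alpha_0+\dots+\alpha_k$ for all $k$. This is clear for
$k=0$. Suppose that it holds for $k$, and let $\alpha'=\alpha_0+\dots+\alpha_k$.
The measure $\alpha'\Pi\le R$ does not charge $\Rset\times\Gg$, so the lemma gives
$\alpha'\Pi\le\rho$ everywhere. Hence
$\alpha\ge\alpha_0+\alpha'\Pi K=\alpha_0+\dots+\alpha_{k+1}$, as claimed.

The lemma and \eqref{eq:series} now give $\nu\ge\alpha U\ge\mu$. Since
$\nu_t(E)\le1=\mu_t(E)$, we have $\nu_t=\mu_t$ for a.e.\ $t$. This extends to all
$t$, because $\nu_t\varphi$ and $\mu_t\varphi$ are right-continuous for
$\varphi\in\Cc^2(\Eh)$. As $(\nu_t)$ determines $\rho$, we also have $\rho=R$.

\medskip
\emph{Necessity.} Assume that \eqref{eq:U} holds and that \eqref{eq:NG} fails. We
build a process $\tilde X$ that ignores the guard once.

Run $X$ until its first jump from a point $x\in\Gg$, if there is one, and cancel
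that jump. Follow instead a fresh free diffusion from $x$, with a fresh variable
$\xi$, during the time $\sigma=\zeta\wedge\sigma_0$. Here $\sigma_0$ is the
minimum of $1$ and the exit time from the unit ball around $x$. Since $x$ is
grazing, $\sigma>0$ almost surely. By \eqref{eq:stay}, this piece of path lies in
$E$, and in $E^0$ at almost all times. If $\zeta\le\sigma_0$ or $Y_\sigma\in G$,
end it with a jump of law $K(Y_\sigma,\cdot)$; otherwise make no jump. In both
cases the state is now in $E^0$, and the rules of the GSHS are applied from then
on.

Let $\nu_t$ be the law of $\tilde X_t$, and let $\rho$ be the mean jump measure
of $\tilde X$. Then $\rho_t(E)\le\EE N_t+1+\sup_y\EE_yN_t<\infty$, and
$\nu_t(G)=0$ for a.e.\ $t$. It\^o's formula gives Definition~\ref{def:sol}.b.

The identity $\rho=\lambda\nu$ over $E^0$ has to be checked only for the inserted
piece. Let $T=\inf\{t:\Lambda_t=\infty\}$. Given $Y$, the law of $\zeta$ has the
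density $\lh(Y_t)e^{-\Lambda_t}$ on $[0,T)$, and an atom of mass $e^{-\Lambda_T}$
at $T$. On the event $\{T\le\sigma_0,\ \Lambda_T<\infty\}$, we have
$\Lambda_{T+t}-\Lambda_T=\infty$ for all $t>0$. By the strong Markov property,
$Y_T\notin E^0$ almost surely on this event. The atom thus contributes no jump
from $E^0$, and for $g\ge0$ vanishing outside $\Rset\times E^0$,
\[
  \EE_x\bigl[g(\zeta,Y_\zeta);\,\zeta\le\sigma_0\bigr]
  =\EE_x\int_0^{\sigma_0}(\lambda g)(t,Y_t)\,e^{-\Lambda_t}\,\dd t
  =\EE_x\int_0^{\sigma}(\lambda g)(t,Y_t)\,\dd t .
\]
So $((\nu_t),\rho)$ is a measure solution.

By construction, $\nu=(\alpha_0+\rho K)U+\nu^1$, where $\nu^1$ is the mean
occupation measure between the cancelled jump and the next actual jump. This
measure is not zero, since \eqref{eq:NG} fails and $\sigma>0$. On the other hand,
$\mu=(\alpha_0+RK)U$ by \eqref{eq:series}. Hence $(\nu,\rho)\neq(\mu,R)$, and the
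convex combinations of these two solutions give infinitely many.\qed

\begin{rem}
Non-uniqueness is not an artefact of the weakness of Definition~\ref{def:sol}.
Under either hypothesis of Theorem~\ref{thm:intensity}, the law of the time and
place of the cancelled jump is dominated, in the sense of
Appendix~\ref{app:intensity}, and the later evolution commutes with time
translations. The second solution then has a mean jump intensity, and satisfies
$\nu_t(G)=0$ for every $t$.
\end{rem}

\section{Proof of Theorem~\ref{thm:cone}}\label{app:cone}

a) If $X^-_{\tau_1}\in\Gg$, then $\tau_1=D$. By the strong Markov property and
\eqref{eq:stay}, the free diffusion then stays in $E$ for a while after $D$. It
is thus enough to prove that, for each rational $t$ and for a.e.\ $x$, the event
\[
  \Omega_x=\{Y^x_s\in E\text{ for all }s\le t,\ \text{ and }
  Y_s^x\in G\text{ for some }s\le t\}
\]
is negligible. We work in one mode. By localization, we may assume that the
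vector fields have compact support, so that (S1) applies.

Let $H(x,\omega)$ be the indicator of
$\{Y_s^x(\omega)\in E\text{ for all }s\le t\}$. It is jointly measurable. By the
continuity of translations in $L^1$ and dominated convergence,
\[
  \int e^{-|x|}\int_{|z|<1}\EE\,|H(x+\varepsilon z)-H(x)|\,\dd z\,\dd x
  \longrightarrow0\qquad(\varepsilon\to0).
\]
Hence there is a sequence $\varepsilon_i\downarrow0$ such that, for a.e.\ $x$,
$H(x+\varepsilon_iz)\to H(x)$ in $\dd z\otimes\PP$-measure. Fix such an $x$.
Along a subsequence, for almost every $\omega$, we have for a.e.\ $z$ in the unit
ball
\[
  H(x+\varepsilon_iz)\to H(x),\qquad
  \sup_{s\le t}\bigl|\varepsilon_i^{-1}(Y_s^{x+\varepsilon_iz}-Y_s^x)-J_sz\bigr|\to0 .
\]
Suppose that such an $\omega$ belongs to $\Omega_x$, with $y=Y_s^x\in G$. Let
$y+C$ be an exterior cone at $y$. Since $J_s$ is invertible, the set of $z$ in
the unit ball such that $J_sz\in C$ has positive measure. For almost every $z$ in
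this set, the point
$Y_s^{x+\varepsilon_iz}=y+\varepsilon_i(J_sz+o(1))$ lies outside $E$ for large
$i$. Then $H(x+\varepsilon_iz)=0$, whereas $H(x)=1$. This contradiction proves a).

\medskip
b) As in Appendix~\ref{app:unique}, Lemma~\ref{lem:comp} applies to $\nu$,
$\alpha=\alpha_0+\rho K$ and $\beta=\rho$. We take $\alpha'=\alpha$. The first
inequality of the lemma gives $\alpha U\le\nu\ll\dd t\otimes\vol$. By part~a),
$\alpha U\Pi$ does not charge $\Rset\times\Gg$. By \eqref{eq:ac}, neither does
$\alpha\Pi$. The second inequality then gives $\alpha\Pi\le\rho$, so that
$\alpha\ge\alpha_0+\alpha\Pi K$. Iterating, we get $\alpha\ge\sum_k\alpha_k$.
Hence $R\le\alpha\Pi$, which proves \eqref{eq:NG}. Theorem~\ref{thm:unique} gives
the rest.\qed

\end{document}
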